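\documentclass[10pt]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmno}{Theorem}
\newtheorem*{propno}{Proposition}
\theoremstyle{definition}
\newtheorem{recall}[lemma]{Recollection}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}[1]{\mathbf{E}_{#1}}
\newcommand{\BP}[1]{\mathrm{BP}\langle #1\rangle}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\BSU}{\mathrm{BSU}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\BD}{B\Delta_n}
\newcommand{\co}{\mathcal{O}}
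\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\pw}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\BarC}{Bar}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\cofib}{cofib}

\title[B\"okstedt periodicity relative to $X(p^n)$]{A short proof of B\"okstedt
periodicity for truncated Brown-Peterson spectra relative to $X(p^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Devalapurkar computed the topological Hochschild homology of an $\E{3}$-form of
$\BP{n-1}$ relative to Ravenel's spectrum $X(p^n)$, along with its homotopy fixed
points and Tate constructions. We give a short proof, in which every spectral
sequence is concentrated in even degrees. The main step splits this spectrum,
$S^1$-equivariantly, into shifts of a single quotient of $\THH(\BP{n-1}/\MU)$. We
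also show that the companion formula for $\THH(\BP{n}/X(p^n))$ is false for every
$n\geq 1$, and we correct it when $p^n\geq 5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}

Let $p$ be a prime. B\"okstedt \cite{Bok} proved that $\pi_*\THH(\FF_p)$ is
polynomial on one class of degree $2$. Hahn and Wilson \cite[Theorem E]{HW} proved
that $\pi_*\THH(\BP{n-1}/\MU)$ is polynomial on infinitely many classes, one of
which is the double suspension $\sigma^2(v_n)$. Devalapurkar \cite{Dev} isolated
this class by replacing $\MU$ with Ravenel's spectrum $X(p^n)$. The answer carries an
auxiliary factor, written $[\BD]$, which is a fixed sum of even shifts
(Notation \ref{delta}). The main result of that paper,
\cite[Theorem 2.2.4(a)]{Dev}, is the one we reprove here.

\begin{thmno}[Theorem \ref{main}]
For any $\E{3}$-form of $\BP{n-1}$, there is an equivalence of $\BP{n-1}$-modules
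\[\THH(\BP{n-1}/X(p^n))\simeq \BP{n-1}[\BD\times\Omega S^{2p^n+1}],\]
and the generator $\theta_n$ of degree $2p^n$ maps to $\sigma^2(v_n)$. After
$p$-completion,
\begin{align*}
\pi_*\TC^-(\BP{n-1}/X(p^n))&\cong
  \BP{n}[\BD]_*\pw{\hbar}[\theta_n]/(\theta_n\hbar-v_n),\\
\pi_*\THH(\BP{n-1}/X(p^n))^{tG}&\cong \pi_*\BP{n}[\BD]^{tG}
  \qquad\text{for }G=S^1,\ \Z/m.
\end{align*}
The classes $v_0,\dots,v_n$ have the same leading terms in $\TC^-(\BP{n-1}/\MU)$ and
$\TP(\BP{n-1}/\MU)$ as the classes of those names coming from $\MU$.
\end{thmno}

The proof in \cite{Dev} passes through mod $p$ homology. It takes differentials and
multiplicative extensions in the B\"okstedt spectral sequence from \cite{AnR}, and
takes the behavior of the homological homotopy fixed point spectral sequence from
\cite{BR}. It then returns to homotopy through Adams spectral sequences, using
continuous homology for the fixed points and Tate constructions.

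Our proof assumes no earlier calculation of $\THH$, and involves no differentials.
Write $R=\BP{n-1}$. There are three steps.
\begin{enumerate}
\item The algebra $\FF_p\otimes R$ is a tensor product of $n$ free $\E{1}$-algebras
and one free $\E{2}$-algebra. Its bar construction $\THH(R;\FF_p)$ can therefore be
read off.
\item Passing to $\THH$ relative to $X(k)$ takes homotopy orbits of $\THH(R;\FF_p)$
by $\SU(k)$. For $k\geq p^n$ this removes all odd classes, which gives the
equivalence in the theorem.
\item As a $\THH(R)$-module, $\THH(R/X(p^n))$ has only even cells. There is thus no
obstruction to splitting it equivariantly into shifts of a quotient $N$ of
$\THH(R/\MU)$ with $\pi_*N=R_*[\sigma^2(v_n)]$. Since $N$ is an equivariant
$\MU$-module, its fixed points and Tate constructions are computed by the complex
orientation.
\end{enumerate}

\begin{remark}
As in \cite{Dev}, the isomorphisms in the theorem are additive. There, the relation
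$\theta_n\hbar=v_n$ is read modulo decomposables, and each $v_i$ is said to map to
the class of the same name over $\MU$. We have stated this last clause for leading
terms because it cannot hold exactly for the classes coming from $\MU$: when $p=2$
and $n=1$, the class $v_1$ is not in the image at all (Remark \ref{leading}).
\end{remark}

\subsection{Some complements}

The theorem in \cite{Dev} has a second part, \cite[Theorem 2.2.4(b)]{Dev}, which
asserts a $p$-complete equivalence
\begin{equation}\label{partb}
\THH(\BP{n}/X(p^n))\simeq \BP{n}[\BD]\oplus
\bigoplus_{j\geq 1}\Sigma^{2jp^{n+1}-1}\BP{n}[\BD]/pj.
\end{equation}
It also asserts that $\TC^-(\BP{n}/X(p^n))$ detects a certain class
$\sigma_n\in\pi_{2p^{n+1}-3}X(p^n)$. For $n=0$ these statements are classical, and
we recall a short proof in Remark \ref{heightzero}. We do not prove this part for
$n\geq1$, because it is false.

\begin{propno}[Propositions \ref{false} and \ref{correct}]
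For $n\geq 1$, the two sides of \eqref{partb} are not equivalent as $p$-complete
spectra. If $p^n\geq 5$, then $\THH(\BP{n}/X(p^n))\simeq\BP{n}[\BD]$.
\end{propno}

We do not determine the left side of \eqref{partb} in the three remaining cases
$p^n=2,3,4$.

\subsection{Acknowledgements}

Several ideas below are borrowed. Step (1) is the proof of B\"okstedt periodicity
given by Krause and Nikolaus \cite[\S1]{KN}, which descends from the
Hopkins--Mahowald theorem, run at height $n$. The role of $\Omega^2S^{2p^n+1}$ was
predicted by the conditional Thom spectrum description of $\BP{n-1}$ in
\cite{DevThom}. The resulting ring $\pi_*\THH(R;\FF_p)$ is known from
\cite{AnR,ACH}. For $k=\infty$, the $\Tor$ calculation in step (2) appears in work of
Angelini-Knoll \cite[\S2.4]{AK}, and Cranford \cite{Cra} studies
$\pi_*\THH(R/\MU)$ as a Hopf algebra. Using evenness to make maps equivariant is a
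standard device; see \cite[\S4]{DHLSW}. Our treatment of $\Z/m$ is modeled on the
calculation of $\pi_*\BP{n}^{t\Z/p}$ in \cite{AMS}. We have not found the equivariant
splitting of step (3), or the failure of \eqref{partb}, in the literature.

\section{Calculation of $\THH$}\label{calc}

\subsection{Review of $X(k)$ and $\BP{n-1}$}

All spectra are $p$-local, and $\Ho_*$ denotes mod $p$ homology. A spectrum is
\emph{even} if its odd homotopy groups vanish. The word \emph{equivariant} refers to
Borel $S^1$-actions. The connective spectra in this section have finitely generated
homotopy groups over $\Z_{(p)}$, so Nakayama's lemma applies to them.

\begin{recall}
For $1\leq k\leq\infty$, let $X(k)$ be the Thom spectrum of
$\Omega^2\BSU(k)\to\Omega^2\BSU\simeq\BU$. By \cite[\S\S2.3, 3.2]{DHLSW}, it is a
framed $\E{2}$-ring mapping to $X(\infty)=\MU$, and so it is an equivariant left
$\THH(X(k))$-module. For an $\E{3}$-$\MU$-algebra $R$, we obtain an equivariant left
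$\THH(R)$-module
\[\THH(R/X(k))=\THH(R)\otimes_{\THH(X(k))}X(k).\]
It is an $R$-module through the nonequivariant ring map $R\to\THH(R)$. Its homotopy
fixed points and Tate construction for $S^1$ are $\TC^-(R/X(k))$ and $\TP(R/X(k))$.
\end{recall}

\begin{recall}\label{homology}
An $\E{3}$-form of $\BP{n-1}$ is an $\E{3}$-$\MU$-algebra $R$ such that
$\Z_{(p)}[v_1,\dots,v_{n-1}]\to R_*$ is an isomorphism; for $n=0$ it is $\FF_p$
\cite[Definition 2.0.1]{HW}. Put $v_0=p$ and $I=(v_0,\dots,v_{n-1})$, and choose the
generator $v_n$ so that it maps to zero in $R_*$.

Let $\zeta_i,\tau_i$ be the conjugate Milnor generators of the dual Steenrod algebra.
Put $t_i=\zeta_i$ for $p$ odd and $t_i=\zeta_i^2$ for $p=2$. The image of $\Ho_*\MU$
in the dual Steenrod algebra is $\FF_p[t_1,t_2,\dots]$, and $\Ho_*R$ maps
isomorphically onto $\FF_p[t_1,\dots,t_n]\otimes D$, where
\[D=\begin{cases}\FF_2[\zeta_{n+1},\zeta_{n+2},\dots]&p=2,\\
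\Lambda(\tau_n,\tau_{n+1},\dots)\otimes\FF_p[\zeta_{n+1},\zeta_{n+2},\dots]&p>2;
\end{cases}\]
see \cite[\S2.1]{ACH}. Let $Q_1$ be the top Dyer--Lashof operation of an
$\E{2}$-algebra. Steinberger \cite[Theorems III.2.2, III.2.3]{BMMS} showed that
$Q_1\zeta_i=\zeta_{i+1}$ for $p=2$, and that $Q_1\tau_i=\pm\tau_{i+1}$ and
$\beta Q_1\tau_i=\pm\zeta_{i+1}$ for $p>2$. By Cohen \cite[III.3]{CLM}, the free
$\E{2}$-$\FF_p$-algebra $\FF_p[\Omega^2S^{2p^n+1}]$ on a class $x$ of degree $2p^n-1$
has homotopy $\FF_2[Q_1^jx\mid j\geq0]$ for $p=2$, and
$\Lambda(Q_1^jx\mid j\geq 0)\otimes\FF_p[\beta Q_1^jx\mid j\geq1]$ for $p>2$.
\end{recall}

\begin{recall}\label{suspension}
Let $B$ be an $\E{1}$-algebra over an $\E{\infty}$-ring $A$. The circle action gives
a map $\Sigma\cofib(A\to B)\to\THH(B/A)$. If $x\in\pi_dA$ has been lifted to
$\pi_{d+1}\cofib(A\to B)$, the image of the lift is written $\sigma^2(x)$. By a formal
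argument \cite[Lemma A.4.1]{HW}, the image of $x$ in $\pi_*\THH(B/A)^{hS^1}$ is
represented by $\hbar\sigma^2(x)$ in the homotopy fixed point spectral sequence. Here
$\hbar$ generates $\Ho^2(BS^1;\Z)$; we use the same letter for the complex
orientation in $\pi_{-2}\MU^{hS^1}$. The \emph{leading term} of a class is its
representative in this spectral sequence, or in the Tate spectral sequence.
\end{recall}

\begin{notation}\label{delta}
Let $\cY$ be the set of monomials in variables $y_j$ of degree $2j$, where $1<j<p^n$
and $j$ is not a power of $p$. For a spectrum or module $W$, possibly with circle
action, put $W[\BD]=\bigoplus_{y\in\cY}\Sigma^{|y|}W$. If $W$ is connective, this sum
is also a product. For a space $Z$, put $W[Z]=W\otimes\Sigma^\infty_+Z$ and
$W[\BD\times Z]=W[Z][\BD]$. Graded groups involving $\hbar$ are understood to be
$\hbar$-adically completed in each degree.
\end{notation}

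\begin{construction}
For an augmented $\E{1}$-algebra $C$ over $\kappa=\FF_p$ or $\Z_{(p)}$, write
$\BarC(C)=\kappa\otimes_C\kappa$. The functor $\BarC$ is symmetric monoidal. The
suspension $\sigma\colon\pi_dC\to\pi_{d+1}\BarC(C)$, for $d>0$, kills decomposables.

Let $A\to\kappa$ be a map of $\E{2}$-rings. Applying it to the zeroth factor of the
cyclic bar construction gives a map of $\E{1}$-rings
\[\THH(A)\to\THH(A;\kappa)=\BarC(\kappa\otimes A).\]
It induces an equivalence $\kappa\otimes_A\THH(A)\simeq\THH(A;\kappa)$, because it
does so in each simplicial degree. Hence, for any left $\THH(A)$-module $P$,
\begin{equation}\label{coeff}
\THH(A;\kappa)\otimes_{\THH(A)}P\simeq\kappa\otimes_AP.
\end{equation}
Take $A=P=X(k)$. The multiplicative Thom isomorphism \cite[Proposition 3.16]{ACB}
identifies $\kappa\otimes X(k)$ with $\kappa[\Omega\SU(k)]$ as an $\E{2}$-algebra.
So $\THH(X(k);\kappa)$ is the group ring $\kappa[\SU(k)]$, and the right side of
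\eqref{coeff} is $\kappa$. For any right $\kappa[\SU(k)]$-module $Y$, it follows that
\begin{equation}\label{orbits}
Y\otimes_{\THH(X(k))}X(k)\simeq Y\otimes_{\kappa[\SU(k)]}\kappa=Y_{h\SU(k)},
\end{equation}
naturally in $Y$ and $k$. For $k=\infty$ the Thom isomorphism is an $\E{\infty}$-map,
and \eqref{orbits} respects products.
\end{construction}

\begin{lemma}\label{cells}
Let $A$ be a connective $\E{1}$-ring. Let $P$ be a connective left $A$-module such
that $\pi_*(\pi_0A\otimes_AP)$ is even and degreewise free over $\pi_0A$.
\begin{enumerate}
\item $P$ has an $A$-module cell structure with only even cells. If $A$ is even, then
$P$ is free.
\item If $W\to W'$ is a map of even $A$-modules which is surjective on homotopy, then
every $A$-linear map $P\to W'$ lifts to $W$.
\item If $A$, $P$ and an even $A$-module $W$ have compatible circle actions, then
every $A$-linear map $P\to W$ refines to an equivariant $A$-linear map.
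\end{enumerate}
\end{lemma}

\begin{proof}
The Hurewicz theorem lets us attach one cell for each basis element of
$\pi_*(\pi_0A\otimes_AP)$. If $A$ is even, the attaching maps vanish by parity. This
proves (1). By induction on skeleta, the spectrum $\map_A(P,W)$ is even whenever $W$
is; there is no $\lim^1$ term, since the restriction maps are surjective on homotopy.
Applying this to the fiber of $W\to W'$ proves (2). It also shows that the homotopy
fixed point spectral sequence for $\map_A(P,W)^{hS^1}$ collapses, which proves (3).
\end{proof}

\subsection{Computation of $\THH$ relative to $X(p^n)$}

\begin{theorem}\label{main}
Let $n\geq0$, let $R$ be an $\E{3}$-form of $\BP{n-1}$, and fix a form of $\BP{n}$.
\begin{enumerate}
\item There is an equivalence of $R$-modules
\[\THH(R/X(p^n))\simeq R[\BD\times\Omega S^{2p^n+1}].\]
The class $\theta_n$ given by $S^{2p^n}\to\Omega S^{2p^n+1}$ maps to
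$\sigma^2(v_n)\in\pi_*\THH(R/\MU)$.
\item After $p$-completion, there are isomorphisms
\begin{align*}
\pi_*\TC^-(R/X(p^n))&\cong\BP{n}[\BD]_*\pw{\hbar}[\theta_n]/(\theta_n\hbar-v_n),\\
\pi_*\TP(R/X(p^n))&\cong\BP{n}[\BD]_*\ls{\hbar}=\pi_*\BP{n}[\BD]^{tS^1},\\
\pi_*\THH(R/X(p^n))^{t\Z/m}&\cong\pi_*\BP{n}[\BD]^{t\Z/m}\qquad(m\geq1).
\end{align*}
\item For $0\leq i\leq n$, the maps to $\TC^-(R/\MU)$ and $\TP(R/\MU)$ carry $v_i$ to
a class with the same leading term as the image of $v_i\in\MU_*$. This term is $v_i$
for $i<n$, and $\hbar\sigma^2(v_n)$ for $i=n$.
\end{enumerate}
\end{theorem}

Throughout the proof, write
\[T=\THH(R),\qquad M_k=\THH(R/X(k)),\qquad M=M_{p^n},\qquad E=M_\infty.\]
For an $R$-module $P$, write $\ol P=\FF_p\otimes_RP$. Then
$\ol T=\BarC(\FF_p\otimes R)$ is an $\E{2}$-algebra over $\FF_p[\SU]$, and
$\ol P=\ol T\otimes_TP$ when $P$ is a $T$-module, by \eqref{coeff}. Formula
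\eqref{orbits} gives
\begin{equation}\label{reduce}
\ol M_k\simeq\ol T_{h\SU(k)},\qquad
\kappa\otimes_TM_k\simeq\kappa[\BSU(k)]\quad\text{for }\kappa=\FF_p,\ \pi_0T.
\end{equation}
In particular, Lemma \ref{cells} applies to the $T$-module $M_k$.

\begin{prop}\label{absolute}
There are exterior generators $e_j\in\Ho_{2j-1}\SU$, for $j\geq2$, and a class
$\tau\in\Ho_{2p^n-1}R$ such that
\[\pi_*\ol T=\FF_p[\mu]\otimes\Lambda(e_p,e_{p^2},\dots,e_{p^n}),\qquad\mu=\sigma\tau,\]
and the remaining $e_j$ map to zero in $\pi_*\ol T$.
\end{prop}

\begin{proof}
Let $\tau$ be $\zeta_{n+1}$ for $p=2$, and $\tau_n$ for $p>2$. It defines an
$\E{2}$-map $\FF_p[\Omega^2S^{2p^n+1}]\to\FF_p\otimes R$, which on homotopy is an
isomorphism onto $D$ by Recollection \ref{homology}. Each $t_i$ defines an
$\E{1}$-map from the free $\E{1}$-algebra $\FF_p[\Omega S^{2p^i-1}]$. The
multiplication of an $\E{2}$-algebra is an $\E{1}$-map, so the product of these maps
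is an equivalence of augmented $\E{1}$-algebras
\[\FF_p[\Omega^2S^{2p^n+1}]\otimes_{\FF_p}\bigotimes_{i=1}^n\FF_p[\Omega S^{2p^i-1}]
\xrightarrow{\ \sim\ }\FF_p\otimes R.\]
Applying $\BarC$, we find that multiplication in $\ol T$ gives an equivalence
\[\FF_p[\Omega S^{2p^n+1}]\otimes_{\FF_p}\bigotimes_{i=1}^n\FF_p[S^{2p^i-1}]
\xrightarrow{\ \sim\ }\ol T,\]
which is a ring map on the first factor. Thus $\pi_*\ol T$ is free over $\FF_p[\mu]$
on the products of distinct classes among $\sigma t_1,\dots,\sigma t_n$. For $i>n$ we
have $t_i\in D$. So $\sigma t_i$ comes from an odd homology group of
$\Omega S^{2p^n+1}$, and is zero.

Choose polynomial generators $b_j\in\Ho_{2j}\MU$ so that $b_{p^i-1}$ maps to $t_i$ and
the others map to zero in $\Ho_*R$. Then $\Ho_*\SU(k)=\Lambda(e_2,\dots,e_k)$ with
$e_j=\sigma b_{j-1}$, and these classes have the stated images.
\end{proof}

\begin{prop}\label{descent}
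Let $p^n\leq k\leq\infty$. Then $\pi_*\ol M_k$ is even and free over $\FF_p[\mu]$. The
augmentation $\ol T\to\FF_p$ embeds
\[V_k=\pi_*(\ol M_k)/\mu\]
in $\Ho_*\BSU(k)$. The space $V_k$ has the Poincar\'e series of a polynomial ring on
classes of degree $2j$, for $2\leq j\leq k$ and $j\notin\{p,\dots,p^n\}$. Finally,
$M_k$ is a free $R$-module.
\end{prop}

\begin{proof}
By \eqref{reduce}, the augmentation induces the map
\[\ol M_k=\ol T\otimes_{\FF_p[\SU(k)]}\FF_p\to
\FF_p\otimes_{\FF_p[\SU(k)]}\FF_p=\FF_p[\BSU(k)].\]
Write $\Tor^{\Lambda(e_j)}(\FF_p,\FF_p)=\Gamma(y_j)$, a divided power algebra on a
class of total degree $2j$. By Proposition \ref{absolute}, the induced map on the
$E^2$-pages of the K\"unneth spectral sequences is
\[\FF_p[\mu]\otimes\Gamma(y_j\mid 2\leq j\leq k,\ j\notin\{p,\dots,p^n\})
\to\Gamma(y_2,\dots,y_k).\]
It kills $\mu$, and is the inclusion on the second factor. Both sides are even, so
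both spectral sequences collapse. The assertions about $\pi_*\ol M_k$ and $V_k$
therefore hold on associated graded groups, and follow by induction on the filtration.

Since $\ol M_k$ is even, $\pi_0R\otimes_RM_k$ has even and free homotopy groups. So
$M_k$ is free by Lemma \ref{cells}(1).
\end{proof}

\begin{lemma}\label{theta}
The image of $\sigma^2(v_n)$ in $\pi_*\ol E=\pi_*E/I$ is a unit multiple of $\mu$.
\end{lemma}

\begin{proof}
The kernel of $\MU_*\to R_*$ is generated by a regular sequence of classes $x_j$ of
distinct degrees $2j$, one of which is $v_n$. Multiplying the maps $\MU/x_j\to R$
identifies $R$ with the tensor product over $\MU$ of the modules $\MU/x_j$. Hence the
algebra $\pi_*(\FF_p\otimes_{\MU}R)$ is generated by their top cells $dx_j$, of degree
$2j+1$. By definition, $\sigma^2(v_n)$ reduces to $\sigma(dv_n)$ in
$\ol E=\BarC(\FF_p\otimes_{\MU}R)$. Since $\sigma$ kills decomposables, the image of
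$\mu=\sigma\tau$ is a scalar multiple of $\sigma(dv_n)$. It is nonzero by
Proposition \ref{descent}.
\end{proof}

We rescale $\tau$ so that this unit is $1$.

\begin{proof}[Proof of Theorem \ref{main}(1)]
The cells of $\BSU$ outside $\BSU(p^n)$ have dimension at least $2p^n+2$. By
\eqref{reduce}, the maps $M\to E$ and $\ol M\to\ol E$ are therefore isomorphisms on
$\pi_{2p^n}$. Let $\theta_n$ be the preimage of $\sigma^2(v_n)$; it reduces to $\mu$.
By Proposition \ref{descent}, $\pi_*\ol M$ has a basis indexed by the monomials
$\mu^jy$ with $j\geq0$ and $y\in\cY$, and any lift of it is an $R$-basis of $M$. Choose
a lift containing $1$ and $\theta_n$. The result follows because
$R[\Omega S^{2p^n+1}]$ is free on one class in each degree $2jp^n$.
\end{proof}

\subsection{The circle action}

\begin{lemma}\label{quotient}
There is a map $E\to N$ of equivariant $E$-modules which induces a surjection onto
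$\pi_*N=R_*[\theta]$, where $\theta$ is the image of $\sigma^2(v_n)$.
\end{lemma}

\begin{proof}
We first recover the polynomiality theorem \cite[Theorem E]{HW}. The map
$\ol T_{h\SU}\to(\FF_p)_{h\SU}$ is a ring map, and it commutes with cap products by
$\Ho^*\BSU$. So $V_\infty$ is a subalgebra of $\Ho_*\BSU$ whose annihilator in
$\Ho^*\BSU$ is an ideal. That is, $V_\infty$ is a Hopf subalgebra. By Borel's theorem
\cite[Theorem 7.11]{MM}, a connected commutative Hopf algebra of finite type over
$\FF_p$ is a tensor product of algebras with one generator. As
$V_\infty\subseteq\Ho_*\BU$ has no nilpotents, it is polynomial. Lifting its
generators and using the freeness in Proposition \ref{descent}, we get
$\pi_*\ol E=\FF_p[\mu,z_1,z_2,\dots]$, and then
\[\pi_*E=R_*[\sigma^2(v_n),z_1,z_2,\dots].\]

Since $E$ is even, each $z_i$ lifts to $\pi_*E^{hS^1}$. Since $E$ is an equivariant
$\E{2}$-ring, these lifts act on all equivariant $E$-modules. Let $N$ be the colimit
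of the iterated cofibers $E/(z_1,\dots,z_i)$.
\end{proof}

\begin{prop}\label{split}
There is an equivariant equivalence of $T$-modules $f\colon M\to N[\BD]$ whose
component at $1\in\cY$ is the composite $M\to E\to N$.
\end{prop}

\begin{proof}
By Proposition \ref{descent}, there are classes $a_y\in\Ho^{|y|}\BSU(p^n)$, for
$y\in\cY$, which restrict to a basis of the dual of $V_{p^n}$. We take $a_1=1$. Each
$a_y$ is a $T$-linear map
\[M\to\FF_p\otimes_TM=\FF_p[\BSU(p^n)]\to\Sigma^{|y|}\FF_p.\]
By Lemma \ref{cells}(2) and (3), it lifts along $N\to\pi_0N\to\FF_p$ to an equivariant
$T$-linear map $f_y\colon M\to\Sigma^{|y|}N$. For $f_1$ we may take the given
composite. Let $f=(f_y)$.

On homotopy, $\ol f=\ol T\otimes_Tf$ is $\FF_p[\mu]$-linear. Its source is free by
Proposition \ref{descent}. Its target is free because $\pi_*\ol N=\FF_p[\mu]$, by
Lemma \ref{theta}. Modulo $\mu$, it is the isomorphism
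$(a_y)\colon V_{p^n}\to\pi_*\FF_p[\BD]$. So $\ol f$ is an equivalence, and hence so is
$f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Complete everything at $p$. By Proposition \ref{split}, the fixed points and Tate
constructions of $M$ are products, indexed by $\cY$, of shifts of those of $N$. It is
therefore enough to prove (2) with $N$ in place of $M$, and without $\BD$.

\emph{The group $S^1$.} The fiber of $E\to N$ is even, so $\co=\pi_*N^{hS^1}$ is a
quotient of the commutative $\MU_*\pw{\hbar}$-algebra $\pi_*E^{hS^1}$ by an ideal. As
$N$ is even, $\co$ is $\hbar$-complete and $\hbar$-torsionfree, with
$\co/\hbar=R_*[\theta]$. By Recollection \ref{suspension}, $\theta$ has a lift to
$\co$ with $\theta\hbar=v_n$. The resulting ring map
\[\Z_p[v_1,\dots,v_n]\pw{\hbar}[\theta]/(\theta\hbar-v_n)\to\co\]
is an isomorphism modulo $\hbar$, so it is an isomorphism. For an equivariant
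$\MU$-module, the Tate construction is obtained from the fixed points by inverting
$\hbar$. Hence $\pi_*N^{tS^1}=\co[\hbar^{-1}]=\BP{n}_*\ls{\hbar}$.

\emph{The group $\Z/m$.} For an equivariant $\MU$-module $W$, the Gysin sequence of
$B\Z/m\to BS^1$ identifies $W^{t\Z/m}$ with the cofiber of the $m$-series
$[m](\hbar)$ acting on $W^{tS^1}$. We must compare the cases $W=N$ and $W=\BP{n}$.
Their $m$-series come from two ring maps $\MU_*\to\co$: the unit, and the composite
through $\BP{n}_*=\Z_p[v_1,\dots,v_n]$. The two maps agree on $v_0,\dots,v_n$.

Both maps send every class $a$ of positive degree into $(I,v_n)$. This is clear for
the second. For the first, $a$ vanishes in $\co/(I,\hbar)$, so $a=\hbar a'$ in
$\co/I$. Here $a'$ has positive degree and is thus divisible by $\theta$, so $a$ is
divisible by $\theta\hbar=v_n$.

Modulo $I$, the universal $p$-series begins with a unit times $v_nx^{p^n}$, and we
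have just seen that all its coefficients become divisible by $v_n$. So in both cases
$[p](x)$ is $v_nx^{p^n}$ times an invertible power series over $\co/I$. Let $p^r$ be
the largest power of $p$ dividing $m$. Iterating gives
\[[m](\hbar)\equiv(\text{unit})\cdot v_n^d\,\hbar^{p^{nr}}\pmod I,
\qquad d=\sum_{i=0}^{r-1}p^{ni}.\]
In particular $[m](\hbar)$ is nonzero in the domain $\co[\hbar^{-1}]$, and
$\pi_*W^{t\Z/m}$ is the quotient by it. If $n=0$, then $I=0$ and both quotients are
$\Z/p^r\ls{\hbar}$. If $n\geq1$, the degree zero part of $\co[\hbar^{-1}]$ is
$\Z_p\pw{u_1,\dots,u_n}$, where $u_i=v_i\hbar^{p^i-1}$. By Weierstrass preparation in
$u_n$, both quotients are free over $R_*\ls{\hbar}$ on $1,v_n,\dots,v_n^{d-1}$. This
proves (2).

\emph{The classes $v_i$.} The map $f$ is $R$-linear and preserves $1$, which gives (3)
for $i<n$. For $i=n=0$ the class is $p$, and there is nothing to check. Let
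$n\geq1$. By the choice of $f_1$, and for degree reasons,
\[f(\theta_n)=\theta+\sum_{y\neq1}r_yy\qquad\text{with }r_y\in R_*.\]
The groups $\pi_*N[\BD]^{hS^1}$ and $\pi_*N[\BD]^{tS^1}$ have the topological basis
$\{\theta^jy\}$ over $R_*\pw{\hbar}$ and $R_*\ls{\hbar}$, respectively. In the first
two isomorphisms of (2), replace the basis element $\theta$ by $\theta+\sum r_yy$.
After this triangular change of basis, $v_n$ has leading term $\hbar\theta_n$, which
maps to $\hbar\sigma^2(v_n)$.
\end{proof}

\begin{remark}\label{leading}
For $n\geq1$, any choice of lifts of the polynomial generators of $\pi_*E$ gives a ring
isomorphism $\pi_*E^{hS^1}\cong(\pi_*E)\pw{\hbar}$. By (3), we can choose it so that
our classes map exactly to $v_1,\dots,v_{n-1}$ and $\hbar\sigma^2(v_n)$.

However, they cannot always map exactly to the classes coming from $\MU$. Take $p=2$
and $n=1$, so that $R=\Z_{(2)}$, and let $L$ be the standard character of $S^1$. The
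framed structure of \cite[\S3]{DHLSW} presents $X(k)$ as the Thom spectrum of
\[\mathrm{Map}_*(S^L,\BSU(k))\to\mathrm{Map}_*(S^L,\BSU)\simeq\BU,\]
where the equivalence is the Thom isomorphism in $K$-theory. The action of
$\THH(X(k))$ adds an annulus around a disk, and does not change the value of a map at
the origin. Evaluation at the origin therefore gives equivariant maps, natural in $k$,
\[M_k\to R\otimes_{\THH(X(k))}X(k)\to R[\BSU(k)],\]
with trivial action on the target. So $c_3$ defines an equivariant map
$\phi\colon E\to\Sigma^6R$ which vanishes on $M_2$. On
$\BU_{hS^1}=\BU\times BS^1$, evaluation at the origin is multiplication by the Euler
class $1-L$. If $\xi$ generates $\widetilde K^0(S^2)$, then
$c_3(\xi\otimes(1-L))=\pm c_1(\xi)\hbar^2$. The Hurewicz image of $v_1\in\MU_2$ is
twice a generator of $\Ho_2(\BU;\Z_{(2)})$, so $\phi(v_1)$ is a unit multiple of
$2\hbar^2$. This is nonzero, also after completing and inverting $\hbar$. Hence $v_1$
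lifts to neither $\TC^-(R/X(2))$ nor $\TP(R/X(2))$.
\end{remark}

\section{Variant: $\BP{n}$ relative to $X(p^n)$}

In this section $R$ is an $\E{3}$-form of $\BP{n}$. We keep the notation $T$, $M_k$,
$V_k$, $\mu$, and use the results of \S\ref{calc} with $n+1$ in place of $n$.

\subsection{Where the formula \eqref{partb} holds}

\begin{remark}\label{heightzero}
For $n=0$, formula \eqref{partb} is B\"okstedt's calculation of $\THH(\Z)$. Krause and
Nikolaus \cite{KN} deduce it from the case $n=0$ of Theorem \ref{main}, as follows.
Work $p$-completely, and let $S[z]\to\Z_p$ send $z$ to $p$. Then
$\THH(\Z_p/S[z])/p\simeq\THH(\FF_p)$, so $\pi_*\THH(\Z_p/S[z])=\Z_p[x]$ with $|x|=2$.
The ring $\THH(\Z_p)$ is an algebra over $\Z_p\otimes_{S[z]}\THH(S[z])$, whose homotopy
is exterior on a class $dz$ of degree $1$. The Whitehead filtration of the latter gives
a multiplicative spectral sequence
$\Z_p[x]\otimes\Lambda(dz)\Rightarrow\pi_*\THH(\Z_p)$. As $\pi_1\THH(\Z_p)=0$, the
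differential sends $x$ to $dz$, and so $x^j$ to $jx^{j-1}dz$, up to a unit. The
homotopy in positive degrees is therefore $\Z_p/j$ in degree $2j-1$, which is
\eqref{partb}.

The class $\sigma_0=\alpha_1$ lifts to the bottom homotopy group of
$\cofib(S\to\Z_p)$, with Hurewicz image a unit multiple of $t_1$. So
$\sigma^2(\alpha_1)\neq0$ by Proposition \ref{absolute}. Since
$\pi_{2p-2}\THH(\Z_p)=0$, the class $\hbar\sigma^2(\alpha_1)$ is not a boundary. It
detects $\alpha_1$ by Recollection \ref{suspension}.
\end{remark}

\begin{prop}\label{false}
Let $n\geq1$. Then $K(n)_*M_k$ is concentrated in even degrees for every $k$.
Consequently, there is no $p$-complete equivalence of spectra \eqref{partb}.
\end{prop}

\begin{proof}
We first recall why $R\to T$ is a $K(n)$-equivalence, following \cite{MS,AuR}. Since
$R[v_n^{-1}]$ is Landweber exact and $K(n)$-equivalent to $R$, we have
\[K(n)_*R=K(n)_*\otimes_{\MU_*}\MU_*\MU\otimes_{\MU_*}R_*[v_n^{-1}].\]
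This even ring classifies strict isomorphisms between two formal group laws of height
$n$ over $\FF_p[v_n^{\pm1}]$. It is therefore ind-\'etale over $K(n)_*$, by Lazard's
theorem \cite[Lecture 14]{Lur}. Its higher Hochschild homology vanishes, so the
skeletal filtration of $T$ gives $K(n)_*T=K(n)_*R$. (At $p=2$, the failure of $K(n)$ to
be commutative is measured by an operation of odd degree, which is zero on $K(n)_*R$.)

The $T$-module $M_k$ has only even cells, so $K(n)_*M_k$ is also even. But the right
side of \eqref{partb} has the summand $\Sigma^{2p^{n+1}-1}R/p$, whose $K(n)$-homology
contains an odd shift of $K(n)_*R\neq0$.
\end{proof}

\subsection{The answer when $p^n\geq5$}

\begin{prop}\label{correct}
If $p^n\geq5$, there is an equivalence of $R$-modules $\THH(R/X(p^n))\simeq R[\BD]$.
In particular, $\TC^-(R/X(p^n))$ is even and does not detect $\sigma_n$.
\end{prop}

\begin{proof}
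Put $k=p^n$ and $q=p^{n+1}$. Let $C_j=\Ho^*\BSU(j)=\FF_p[c_2,\dots,c_j]$, and give
$c_i$ weight $i$.

We first describe the annihilator of $V_\infty$. By the proof of Lemma \ref{quotient},
the dual $V_\infty^\vee$ is a quotient Hopf algebra of $C_\infty$. Hence
$V_\infty^\vee=C_\infty\otimes_B\FF_p$ for a Hopf subalgebra $B$ over which $C_\infty$
is free \cite[\S4]{MM}. Borel's theorem and the Poincar\'e series in
Proposition \ref{descent} give $B=\FF_p[g_1,\dots,g_{n+1}]$, with $g_i$ of weight $p^i$.
The proof of that proposition shows that the primitive class $\sigma e_{p^i}$, which is
represented by $y_{p^i}$, is not in $V_\infty$ for $1\leq i\leq n+1$. Primitive classes
annihilate decomposables, so $g_i$ must be indecomposable. After rescaling,
$g_i\equiv c_{p^i}$ modulo decomposables.

We claim that $g_1,\dots,g_{n+1}$ is a regular sequence in $C_k$. The first $n$ terms
are part of a set of polynomial generators, so it suffices to show that $g_{n+1}$ is
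nonzero in the domain $C_k/(g_1,\dots,g_n)$. Let $u$ be $3$, $4$ or $p-2$, according as
$p=2$, $p=3$ or $p\geq5$. Then $u>1$ is prime to $p$ and does not divide $q-k$. Also
$u\leq k-k/p$, because $k\geq5$. Choose $b\equiv q\pmod u$ with $k-u<b\leq k$. The
progression $b,b+u,b+2u,\dots$ contains $q$. It contains no smaller power of $p$, since
$b>k/p$ and $b\not\equiv k\pmod u$.

A ring map $C_\infty\to\FF_p[\epsilon]/\epsilon^2$ is the same as a power series
$1+c_2x^2+c_3x^3+\cdots$, and the coproduct corresponds to multiplication of series.
Restriction to $B$ is a group homomorphism. Consider
\[1-x^u+\epsilon x^b=(1-x^u)\Big(1+\epsilon\sum_{j\geq0}x^{b+ju}\Big).\]
This polynomial has degree at most $k$, so it defines a ring map on $C_k$. Each $g_i$
vanishes on the first factor, because $u$ does not divide its weight. So $g_i$ has the
same value on the product as on the second factor, namely the coefficient of $x^{p^i}$
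in that factor. This value is $0$ for $i\leq n$ and $\epsilon$ for $i=n+1$, which proves
the claim.

Let $D_j$ be the dual of $\pi_*(\ol M_j/\mu)=\pi_*(\ol T/\mu)_{h\SU(j)}$, a
$C_j$-module. Then $D_q=V_q^\vee$ is a quotient of $C_q/(g_1,\dots,g_{n+1})$ with the
same Poincar\'e series, so the two are equal. Homogeneous regular sequences may be
permuted, so the claim shows that $c_q,c_{q-1},\dots,c_{k+1}$ is regular on $D_q$. The
Gysin sequences of the sphere bundles $\BSU(j-1)\to\BSU(j)$ now give
$D_{j-1}=D_j/c_j$ for $k<j\leq q$. Hence $D_k=C_k/(g_1,\dots,g_{n+1})$.

Thus $\ol M_k/\mu$ is even, and its Poincar\'e series in a variable $s$ is $1-s^{2q}$
times that of $\FF_p[\BD]$. It follows that $\mu$ acts surjectively on the odd homotopy
of $\ol M_k$, which is bounded below and so vanishes. It also follows that $\mu$ acts
injectively on the even homotopy. As $|\mu|=2q$, the spectrum $\ol M_k$ has the
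Poincar\'e series of $\FF_p[\BD]$. Lemma \ref{cells}(1) finishes the proof.
\end{proof}

\begin{remark}
The argument for \eqref{partb} in \cite{Dev} has two gaps. It passes from the collapse
of the $v_i$-Bockstein spectral sequences to a splitting of modules without resolving
extensions. It also sets the factor $\BD$ aside, although the classes of that factor can
support differentials when odd classes are present. Neither problem arises in
Theorem \ref{main}, where the modules are even and free.
\end{remark}

\begin{thebibliography}{DHLSW23}

\bibitem[ACB19]{ACB} O. Antol\'in-Camarena and T. Barthel, \emph{A simple universal
property of Thom ring spectra}, J. Topol. \textbf{12} (2019), 56--78.

\bibitem[ACH24]{ACH} G. Angelini-Knoll, D. L. Culver, and E. H\"oning,
\emph{Topological Hochschild homology of truncated Brown--Peterson spectra, I}, Algebr.
Geom. Topol. \textbf{24} (2024), 2509--2536.

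\bibitem[AK26]{AK} G. Angelini-Knoll, \emph{Syntomic cohomology of truncated
Brown--Peterson spectra}, arXiv:2602.14380.

\bibitem[AMS98]{AMS} M. Ando, J. Morava, and H. Sadofsky, \emph{Completions of
$\Z/(p)$-Tate cohomology of periodic spectra}, Geom. Topol. \textbf{2} (1998),
145--174.

\bibitem[AR05]{AnR} V. Angeltveit and J. Rognes, \emph{Hopf algebra structure on
topological Hochschild homology}, Algebr. Geom. Topol. \textbf{5} (2005), 1223--1290.

\bibitem[AR20]{AuR} C. Ausoni and B. Richter, \emph{Towards topological Hochschild
homology of Johnson--Wilson spectra}, Algebr. Geom. Topol. \textbf{20} (2020),
375--393.

\bibitem[BMMS86]{BMMS} R. R. Bruner, J. P. May, J. E. McClure, and M. Steinberger,
\emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176,
Springer, 1986.

\bibitem[B\"ok85]{Bok} M. B\"okstedt, \emph{The topological Hochschild homology of $\Z$
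and $\Z/p$}, preprint, Bielefeld, 1985.

\bibitem[BR05]{BR} R. R. Bruner and J. Rognes, \emph{Differentials in the homological
homotopy fixed point spectral sequence}, Algebr. Geom. Topol. \textbf{5} (2005),
653--690.

\bibitem[CLM76]{CLM} F. R. Cohen, T. J. Lada, and J. P. May, \emph{The homology of
iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem[Cra26]{Cra} P. Cranford, \emph{Generalized Thom spectra, conjugate stacks, and
truncated Brown-Peterson spectra}, arXiv:2610.18754.

\bibitem[Dev23]{Dev} S. K. Devalapurkar, \emph{Topological Hochschild homology,
truncated Brown-Peterson spectra, and a topological Sen operator}, arXiv:2303.17344
(version of March 2023).

\bibitem[Dev24]{DevThom} S. K. Devalapurkar, \emph{Higher chromatic Thom spectra via
unstable stable homotopy theory}, Algebr. Geom. Topol. \textbf{24} (2024), 49--108.

\bibitem[DHLSW23]{DHLSW} S. Devalapurkar, J. Hahn, T. Lawson, A. Senger, and D. Wilson,
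\emph{Examples of disk algebras}, arXiv:2302.11702.

\bibitem[HW22]{HW} J. Hahn and D. Wilson, \emph{Redshift and multiplication for
truncated Brown--Peterson spectra}, Ann. of Math. \textbf{196} (2022), 1277--1351.

\bibitem[KN22]{KN} A. Krause and T. Nikolaus, \emph{B\"okstedt periodicity and
quotients of DVRs}, Compos. Math. \textbf{158} (2022), 1683--1712.

\bibitem[Lur10]{Lur} J. Lurie, \emph{Chromatic homotopy theory}, lecture notes,
Harvard University, 2010.

\bibitem[MM65]{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf
algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem[MS93]{MS} J. E. McClure and R. E. Staffeldt, \emph{On the topological
Hochschild homology of $bu$, I}, Amer. J. Math. \textbf{115} (1993), 1--45.

\end{thebibliography}
\end{document}
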